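\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathcal Q}
\newcommand\CC{\mathcal C}
\newcommand\OO{\mathcal O}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rel}{Rel}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Known}{Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\title{Dimension of the spin structure defined\\ by a $k$-differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lanneau computed, modulo $2$, the number of independent sections of the spin structure on the canonical double covering of a quadratic differential. We compute the number itself at a general point of every connected component of every stratum of primitive $k$-differentials on which it is defined, for all $k\ge2$, in all genera, and with poles of any order.

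In genus at least two, one formula covers all non-hyperelliptic components, with exactly three exceptions. Unlike its parity, the dimension separates the three components of $\Q(3,3,3,3)$, where its general values are $1$, $3$ and $5$.
\end{abstract}

\section{Introduction}

An Abelian differential $\omega$ whose zeros and poles have even order defines a spin structure $\frac12\ddiv\omega$. The parity of $h^0(\frac12\ddiv\omega)$ is one of the two invariants in the Kontsevich--Zorich classification of components of strata \cite{KZ}. A quadratic differential, or more generally a $k$-differential, gives an Abelian differential on a cyclic covering, and one can ask about the spin structure obtained there.

For quadratic differentials with at most simple poles, Lanneau \cite{La04} proved that the parity depends only on the orders of the singularities, and gave a formula for it. Chen and Gendron \cite{CG} extended this to all even $k$ and showed that both parities occur for odd $k$. Their conditional formulas for odd $k$ in genus $0$ and $1$ were established by D.~Chen, E.~Chen, Lau, Ono and Zhang \cite{CCLOZ}. All these results concern $h^0$ modulo $2$. Chen and Yu \cite[Problem 3.2, first part]{CY} ask for a determination of Lanneau's parity through the dimension of the space of sections.

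In this paper we find that dimension at a general point of each component, for every $k\ge2$. We also obtain the parity in closed form for all $k$ and $g$ by counting sections, which answers this question. The Appendix applies the result to rational billiards.

\subsection{Background}

Fix $k\ge2$. A \emph{$k$-differential} on a compact Riemann surface $X$ of genus $g$ is a non-zero meromorphic section $\xi$ of $kK$, where $K$ is the canonical class. We write line bundles additively. The differential is \emph{primitive} if it is not a power of a differential of lower order.

Let $\mu=(m_1,\dots,m_n)$ be non-zero integers with sum $k(2g-2)$. We denote by $\Q^k(\mu)$ the stratum of primitive $k$-differentials with divisor $\sum m_ip_i$, and we write $\Q$ for $\Q^2$. For $g\ge2$, a component is \emph{hyperelliptic} if all its curves are hyperelliptic, with $\ddiv\xi$ invariant under the involution.

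There is a canonical connected cyclic covering $\pi\colon\tilde X\to X$ of degree $k$ on which $\pi^*\xi=\omega^k$ for an Abelian differential $\omega$; see \cite[Section 2.1]{BCGGM}. Put
\[
d_i=\gcd(k,m_i),\qquad e_i=k/d_i,\qquad \kappa_i=(m_i+k)/d_i .
\]
Above $p_i$ the ramification index is $e_i$ and $\omega$ has order $\kappa_i-1$. \emph{We assume throughout that all $\kappa_i$ are odd.} For $k=2$ this means $m_i\not\equiv2\pmod 4$, and for odd $k$ it means that all $m_i$ are even. The objects of study are
\[
h(\xi)=h^0\bigl(\tilde X,\tfrac12\ddiv\omega\bigr),\qquad \Phi(\xi)=h(\xi)\bmod 2 .
\]
For a connected component $\CC$, let $h(\CC)$ be the minimum of $h$ on $\CC$. By semicontinuity it is attained on a dense Zariski open set.

\subsection{Statement of the results}

We begin with quadratic differentials. Let $n_{\pm1}$ be the number of indices with $m_i\equiv\pm1\pmod4$. Lanneau's formula is $\Phi=|n_{+1}-n_{-1}|/4\bmod2$. The irregular components mentioned below are recalled in Section~\ref{s:strata}.

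\begin{Theorem}\label{t:quad}
Let $g\ge2$ and let $\CC$ be a non-hyperelliptic component of $\Q(\mu)$. Then
\[
h(\CC)=\frac{|n_{+1}-n_{-1}|}{4}+
\begin{cases}
2&\text{if all $m_i\ge-1$ and $n_{+1}\ge n_{-1}$,}\\
0&\text{otherwise,}
\end{cases}
\]
except on the irregular components of $\Q(3,3,3,-1)$ and $\Q(3,3,3,3)$, where $h(\CC)=3$.
\end{Theorem}

For general $k$, write $\lfloor y\rceil$ for the integer nearest to $y$, and put $\langle y\rangle=y-\lfloor y\rceil$. Half-integers will never occur as arguments. Define
\[
b_{ij}=\Bigl\lfloor\frac{(1-2j)m_i}{2k}\Bigr\rceil,\qquad
\chi_j=\sum_{i=1}^n\Bigl\langle\frac{(2j-1)m_i}{2k}\Bigr\rangle,\qquad
I(\mu)=\frac12\sum_{j=0}^{k-1}|\chi_j| .
\]
Put $\delta=1$ if all $m_i>-k$ and $\chi_0\le0$, and $\delta=0$ otherwise.

For odd $k$, the class $\Theta=\frac{k+1}2K-\sum\frac{m_i}2p_i$ is a spin structure on $X$ itself. Let $\eps\in\{0,1\}$ be its parity, which is constant on components \cite{At,Mu}. For even $k$, put $\eps=0$.

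\begin{Theorem}\label{t:main}
Let $k\ge2$ and let $\CC$ be a connected component of $\Q^k(\mu)$.
\begin{enumerate}
\item If $g\ge2$ and $\CC$ is not hyperelliptic, then
\[
h(\CC)=I(\mu)+\eps+2\delta ,
\]
with exactly three exceptions. These are the irregular components of $\Q(3,3,3,-1)$, $\Q(3,3,3,3)$ and $\Q^3(4,4,4)$, where $h(\CC)$ equals $3$, $3$ and $4$.
\item If $\CC$ is hyperelliptic, then at every point of $\CC$
\[
h(\xi)=\frac12\sum_{j=0}^{k-1}\max\bigl(|\chi_j|,\,|g+1-s_j|\bigr),
\]
where $s_j$ is the number of Weierstrass points $p_i$ with $b_{ij}$ odd.
\item If $g=1$, let $\rho$ be the largest common divisor of the $m_i$ such that $\sum(m_i/\rho)p_i\sim0$ on $\CC$. Then
\[
h(\CC)=I(\mu)+\#\{\,0\le j<k:\ (b_{1j},\dots,b_{nj})\in\Z\,\mu/\rho\,\}.
\]
\item If $g=0$, then $h(\xi)=I(\mu)$ at every point.
\end{enumerate}
\end{Theorem}

For $k=2$ we have $\chi_1=-\chi_0=(n_{+1}-n_{-1})/4$, so Theorem~\ref{t:quad} is a case of part~1. The proof also gives the dimension of each eigenspace of the deck group. Modulo $2$ there are no exceptions.

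\begin{Theorem}\label{t:parity}
For every $\xi\in\Q^k(\mu)$, in any genus, we have modulo $2$
\[
\Phi(\xi)=
\begin{cases}
\displaystyle\frac14\sum_{i:\ e_i\text{ even}}(-1)^{(\kappa_i-1)/2}\,d_i&\text{if $k$ is even,}\\[4mm]
\displaystyle\eps+\sum_{i=1}^n\frac{k^2-d_i^2}{8}&\text{if $k$ is odd.}
\end{cases}
\]
\end{Theorem}

The main new result is Theorem~\ref{t:main}. Theorem~\ref{t:parity} gives a common short proof of the parity formulas of \cite{La04,CG,CCLOZ}. Its odd case also falls within Serre's theory of coverings with odd ramification \cite{Se}.

The closest work on exact dimensions is due to Bullock and Bud. Bullock \cite{Bul} found the general gap sequences on the minimal Abelian strata. Bud \cite{Bud} studied linear series at general points of Abelian strata and of quadratic strata without poles. For those quadratic strata our problem reduces to one effective divisor supported at the zeros, and this special case overlaps with his work.

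We use the classification of components. For $k\ge3$ it comes from the preprint of Apisa and Aygun \cite{AA}, and it enters only in part~1 of Theorem~\ref{t:main}.

\subsection{An example}

The stratum $\Q(3,3,3,3)$ in genus $4$ has a regular, an irregular and a hyperelliptic component \cite{CM}. By Lanneau's theorem all three have odd parity. Here $\chi_0=1$, and on the hyperelliptic component the zeros form two conjugate pairs, so $s_j=0$. Theorem~\ref{t:main} gives
\[
h(\Q^{\rm reg})=1,\qquad h(\Q^{\rm irr})=3,\qquad h(\Q^{\rm hyp})=5 .
\]
The spin structure therefore distinguishes these components, although its parity does not.

Section~\ref{s:strata} collects facts about strata and their degenerations. In Section~\ref{s:spin} we decompose the space of sections, prove parts 2--4 of Theorem~\ref{t:main}, and obtain the lower bound in part~1. In Section~\ref{s:main} we determine when the bound is attained, and then prove Theorem~\ref{t:parity}.

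\section{Components of the strata and their degenerations}\label{s:strata}

\begin{Known}[{\cite[Theorem 1.1]{BCGGM}}]
A non-empty stratum $\Q^k(\mu)$ is a smooth orbifold of dimension $2g-2+n$. Its image in $\mathcal M_{g,n}$ thus has dimension $2g-3+n$.
\end{Known}

We state the classification only under our standing assumption on $\mu$.

\begin{Known}[{\cite{La08,CM,CG} for $k=2$; \cite[Theorem 1.1]{AA}}]
For $g\ge2$, the stratum $\Q^k(\mu)$ has at most one non-hyperelliptic component for each value of $\eps$, apart from the following cases.
\begin{itemize}
\item $k=2$ and $\mu=(9,-1)$, $(3,3,3,-1)$, $(12)$, $(9,3)$ or $(3,3,3,3)$. Let $3D$ be the divisor of zeros. There are two non-hyperelliptic components, with $h^0(D)=1$ and $h^0(D)=2$ respectively.
\item $k=3$ and $\mu=(12)$, $(8,4)$ or $(4,4,4)$. Let $4D=\ddiv\xi$. There are three non-hyperelliptic components, distinguished by $\eps$ and the general value of $h^0(D)$.
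\end{itemize}
\end{Known}

In these eight strata $\deg D=g$. A non-hyperelliptic component with general value $h^0(D)>1$ is called \emph{irregular}. Thus a component that is neither hyperelliptic nor irregular is determined by $\mu$ and $\eps$.

For odd $k$, the statement in \cite{AA} uses the Arf invariant of the winding numbers of $\xi$, multiplied by $k$ and reduced modulo $2$. This invariant equals $\eps$. Indeed, take any non-zero meromorphic $1$-form $\varphi$. The $1$-form $\xi/\varphi^{k-1}$ has the same winding numbers modulo $2$, and half of its divisor is equivalent to $\Theta$, so Johnson's theorem \cite{Jo} applies.

\subsection{Smoothing}

Let $(C;p_1,\dots,p_n)$ be a stable pointed nodal curve of genus $g$. We assume that $C$ is irreducible, or consists of two smooth curves meeting at one point. Let $(B,0)$ be the base of its Kuranishi family, of dimension $3g-3+n$, and let $\Delta\subset B$ be the locus of singular fibres.

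A class $jK+\sum c_ip_i$ extends over the family by means of the dualizing sheaf. If $C$ has two components, we can twist by the corresponding divisors lying over $\Delta$ and so prescribe the degree on one component. This changes the restrictions to the components only by multiples of the node.

In particular, a class of degree $0$ has an extension of degree $0$ on each component. It defines a holomorphic section of the family of generalized Jacobians over $B$. Let $Z\subset B$ be the zero locus of the section defined by $kK-\sum m_ip_i$. The following dimension argument is standard; compare \cite{FP}.

\begin{Lemma}\label{l:smooth}
Suppose that $0\in Z$ and $\dim_0(Z\cap\Delta)<2g-3+n$. Then $C$ is the central fibre of a family over a disc whose other fibres $X_t$ are smooth and satisfy $kK\sim\sum m_ip_i$.
\end{Lemma}

\begin{proof}
Near $0$ the set $Z$ is defined by $g$ equations. Each of its local components therefore has dimension at least $2g-3+n$, and none lies in $\Delta$. Choose a holomorphic disc in $Z$ that meets $\Delta$ only at $0$.
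\end{proof}

We call such a family a \emph{smoothing}, and we always take $t\ne0$ small. Besides semicontinuity of $h^0$, we use the invariance of parity for stable spin curves \cite{Co}, in the following form.

Suppose that a class as above is a spin structure on $X_t$. If $C$ is irreducible, its parity is that of $h^0$ of its extension on $C$. If $C=C_1\cup C_2$, its parity is $h^0(\Theta_1)+h^0(\Theta_2)\bmod2$. Here $\Theta_a$ is the restriction to $C_a$ of the extension having degree $g(C_a)-1$ on $C_a$.

\subsection{Relations on an elliptic curve}

For an elliptic curve $E$ and $y\in E^s$, put $\Rel(y)=\{c\in\Z^s:\sum c_iy_i=0\}$.

\begin{Lemma}\label{l:rel}
Let $0\ne v\in\Z^s$. There is $y'\in E^s$ with $\Rel(y')=\Z v$. If $y\in E^s$ satisfies $\Rel(y)\cap\mathbb Qv=\Z v$, then $y'$ can be taken arbitrarily close to $y$.
\end{Lemma}

\begin{proof}
After applying an element of $\mathrm{GL}_s(\Z)$, we have $v=(c,0,\dots,0)$ with $c>0$. Take $y'_1$ of exact order $c$, and take $y'_2,\dots,y'_s$ linearly independent over $\Z$. The latter condition holds on a dense set. In the second assertion we may take $y'_1=y_1$.
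\end{proof}

\section{Sections of the spin structure defined by a $k$-differential}\label{s:spin}

\subsection{Decomposition under the deck group}

Define line bundles on $X$ by
\[
L_j=jK+\sum_i b_{ij}\,p_i .
\]
The next statement is an instance of the usual eigensheaf decomposition for a cyclic covering \cite[\S3]{EV}.

\begin{Proposition}\label{p:dec}
The class $L_j$ depends only on $j\bmod k$, and
\[
H^0\bigl(\tilde X,\tfrac12\ddiv\omega\bigr)\cong\bigoplus_{j=0}^{k-1}H^0(X,L_j).
\]
Moreover $L_j+L_{1-j}=K$ and $\deg L_j=g-1+\chi_j$. Consequently
\begin{equation}\label{e:RR}
h^0(L_j)-h^0(L_{1-j})=\chi_j .
\end{equation}
\end{Proposition}

\begin{proof}
The deck group acts on $\omega$ by a faithful character. Its eigenvectors among the meromorphic functions on $\tilde X$ are therefore the functions $f=\pi^*s/\omega^j$, where $0\le j<k$ and $s$ is a meromorphic section of $jK$.

Away from the points above the $p_i$, the function $f$ is holomorphic exactly when $s$ is. If $s$ has order $a$ at $p_i$, then at each point above $p_i$
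\[
\ord f=e_i(a+j)-j-j(\kappa_i-1)=e_i\,(a-jm_i/k).
\]
Put $x=(1-2j)m_i/2k$. Then
\[
\ord f+\kappa_i/2=e_i\,(a+x+\tfrac12).
\]
The left side is not an integer, so $x+\frac12\notin\Z$. The condition $\ord f\ge-(\kappa_i-1)/2$ says that the left side is positive. It is thus equivalent to $a\ge-\lfloor x+\frac12\rfloor=-b_{ij}$. This proves the decomposition.

We have $b_{i,j+k}=b_{ij}-m_i$ and $b_{i,1-j}=-b_{ij}$, which give periodicity and duality. Finally,
\[
\deg L_j-(g-1)=(2j-1)(g-1)+\sum_ib_{ij}=\sum_i\Bigl(\frac{(2j-1)m_i}{2k}+b_{ij}\Bigr)=\chi_j .
\]
Equation \eqref{e:RR} is now the Riemann--Roch theorem.
\end{proof}

Since $\chi_{1-j}=-\chi_j$, we have $\sum_j\chi_j=0$ and $I(\mu)=\sum_j\max(\chi_j,0)$. The involution $j\mapsto1-j$ of $\Z/k\Z$ has no fixed point for even $k$. For odd $k$ its only fixed point is $j=(k+1)/2$, where $L_j=\Theta$ and $\chi_j=0$. Congruences involving $j$ are taken modulo $k$ from now on.

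\begin{Corollary}\label{c:bound}
At every point of $\Q^k(\mu)$,
\begin{equation}\label{e:bound}
h^0(L_j)\ \ge\ \max(\chi_j,0)+
\begin{cases}
\delta&\text{if }j\equiv0,1,\\
\eps&\text{if }2j\equiv1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Hence $h(\xi)\ge I(\mu)+\eps+2\delta$.
\end{Corollary}

\begin{proof}
We have $b_{i0}\ge0$ exactly when $m_i>-k$. So if $\delta=1$, then $L_0$ is effective and $\chi_0\le0$. This gives the case $j=0$, and \eqref{e:RR} gives the case $j=1$. Everything else follows from \eqref{e:RR} and the definition of $\eps$.
\end{proof}

We call $\xi$ \emph{tight} if equality holds in \eqref{e:bound} for all $j$. By \eqref{e:RR}, equality for $j=0$ implies equality for $j=1$.

\subsection{Genus zero, genus one and hyperelliptic components}

\begin{proof}[Proof of parts 2--4 of Theorem~\ref{t:main}]
In genus $0$ we have $h^0(L_j)=\max(\chi_j,0)$, which gives part~4.

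In genus $1$ the same equality holds unless $L_j$ is trivial, in which case $h^0(L_j)=1$. Take $p_n$ as origin, and identify vectors in $\Z^n$ of sum zero with their first $n-1$ coordinates. The relations proportional to $\mu$ are generated by $\mu/\rho$. The number $\rho$ is locally constant, since a continuously varying torsion point of bounded order has constant order.

If $(b_{ij})_i\in\Z\mu/\rho$, then $L_j$ is trivial throughout $\CC$. By Lemma~\ref{l:rel}, some point of $\CC$ has no relations other than $\Z\mu/\rho$, and at that point no other $L_j$ is trivial. This gives part~3.

Suppose that $\CC$ is hyperelliptic, and let $H$ be the pencil of degree $2$. Conjugate singularities have the same order, so $L_j\sim aH+W$, where $a\in\Z$ and $W$ is a sum of $s_j$ distinct Weierstrass points. Separating even and odd functions shows that the direct image of $L_j$ on $\PP^1$ is $\OO(a)\oplus\OO(a+s_j-g-1)$. Put $u=g+1-s_j$. Since $2a+s_j=g-1+\chi_j$, we obtain
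\[
h^0(L_j)=\max\Bigl(\frac{\chi_j+u}2,0\Bigr)+\max\Bigl(\frac{\chi_j-u}2,0\Bigr)
=\frac{\chi_j+\max(|\chi_j|,|u|)}2 .
\]
Summing over $j$ gives part~2.
\end{proof}

\section{The dimension on the non-hyperelliptic components}\label{s:main}

We must construct tight differentials. We start with a single zero in genus two, where the question becomes a trigonometric determinant on a nodal rational curve. We then raise the genus and split the zero. These two operations are forms of the surgeries of \cite{KZ,CG}. The use of an elliptic tail with a torsion point to control linear series follows \cite{EH,Bul}. Two cases in genus two, and the irregular components, need separate arguments.

\subsection{Differentials with a single zero}

For a pointed curve $(X,p)$ of genus $g\ge2$, put
\[
\eta=K-(2g-2)p,\qquad M_j=(g-1)p+j\eta .
\]
The curve comes from $\Q^k(k(2g-2))$ exactly when $\eta$ has order $k$. In that case $M_j=L_j$.

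\begin{Definition}
The pointed curve $(X,p)$ is \emph{good of type $\eps$}, where $\eps=0$ if $k$ is even, if:
\begin{enumerate}
\item[(i)] $\eta$ has order exactly $k$, and $h^0(gp)=1$;
\item[(ii)] $h^0(M_j)=0$ whenever $j\not\equiv0,1$ and $2j\not\equiv1$;
\item[(iii)] $h^0(M_j)=\eps$ when $2j\equiv1$.
\end{enumerate}
\end{Definition}

The components of $\Q^k(2k)$ were counted by Bogatyrev and Gendron \cite{BG}. We need the following additional information about them.

\begin{Lemma}\label{l:two}
Good curves of genus $2$ exist with $\eps=0$ for all $k\ge3$, and with $\eps=1$ for all odd $k\ge5$.
\end{Lemma}

\begin{proof}
Put $\theta=\pi/k$, $\alpha=e^{i\theta}$ and $\beta=\alpha^\nu$, where $\nu=2+\eps$. The four points $\alpha^{\pm1},\beta^{\pm1}$ are distinct. Let $C$ be obtained from $\PP^1$ by gluing $\alpha$ to $\alpha^{-1}$ and $\beta$ to $\beta^{-1}$, and let $p=\infty$. The form
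\[
\frac{z\,dz}{(z-\alpha)(z-\alpha^{-1})(z-\beta)(z-\beta^{-1})}
\]
is anti-invariant under $z\mapsto1/z$, so it has opposite residues at glued points. It is therefore a section of the dualizing sheaf, with divisor $[0]+[\infty]$. Thus $\eta=[0]-[\infty]$. The class $r\eta$ is trivial exactly when $z^r$ descends to $C$, that is, when $\alpha^{2r}=\beta^{2r}=1$. So $\eta$ has order $k$.

Two disjoint pairs of points in $\PP^1$ determine an involution that exchanges the points of each pair. Hence every nearby pointed curve with two nodes has the same form, with nearby parameters $\alpha,\beta$. Among these curves, the condition $\alpha^{2k}=\beta^{2k}=1$ isolates $C$. The locus with two nodes is a hypersurface in each of the two branches of $\Delta$, so $\dim_0(Z\cap\Delta)\le1$.

Lemma~\ref{l:smooth} now gives a smoothing. On $X_t$ the class $\eta$ still has order $k$. In particular $2p\not\sim K$, which proves (i).

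The sections of $M_j=j[0]+(1-j)[\infty]$ on $C$ are the linear combinations of $z^{-j}$ and $z^{1-j}$ that descend to $C$. Thus $h^0(C,M_j)$ is the corank of
\[
\begin{pmatrix}\sin j\theta&\sin(j-1)\theta\\ \sin\nu j\theta&\sin\nu(j-1)\theta\end{pmatrix}.
\]
Let $2\le j\le k-1$, so that $S=\sin j\theta\,\sin(j-1)\theta\ne0$. The determinant equals
\[
\begin{array}{ll}
2S\,\bigl(\cos(j-1)\theta-\cos j\theta\bigr)&\text{if }\nu=2,\\[1mm]
4S\,\bigl(\sin^2j\theta-\sin^2(j-1)\theta\bigr)=4S\,\sin\theta\,\sin(2j-1)\theta\quad&\text{if }\nu=3 .
\end{array}
\]
The first expression is never zero. The second vanishes only when $2j-1=k$, and then the corank is $1$. Semicontinuity and invariance of parity give (ii) and (iii) on $X_t$.
\end{proof}

\begin{Proposition}\label{p:good}
Let $k\ge2$, $g\ge2$ and $\eps\in\{0,1\}$, with $\eps=0$ for even $k$. If $(k,g,\eps)$ is neither $(2,2,0)$ nor $(3,2,1)$, there is a good curve of genus $g$ and type $\eps$.
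\end{Proposition}

\begin{proof}
Lemma~\ref{l:two} covers genus $2$.

For $k=2$ and $g=3$, take any point of $\Q(8)$, which is non-empty by \cite{MS}. Only $h^0(3p)=1$ needs proof. If it fails, then $K\sim3p+q$ for some point $q$, and $\eta=q-p$ has order $2$. Then $X$ is hyperelliptic and $p$ is a Weierstrass point. This gives $K\sim4p$, contrary to $\eta\ne0$.

In all other cases we may assume by induction that there is a good curve $(Y,q)$ of genus $g-1$ and type $0$. Attach to it at $q$ an elliptic curve $E$ with a point $p$ such that $p-q$ has exact order
\[
N=2k(g-1)\quad\text{if }\eps=0,\qquad N=k(g-1)\quad\text{if }\eps=1 .
\]
In the Jacobian of $C=Y\cup E$ we have $\eta=(\eta_Y,(2g-2)(q-p))$, which has order $k$. Near $C$, the set $Z\cap\Delta$ is the product of a stratum of dimension $2g-4$ and a one-dimensional family of pointed elliptic curves. Since $2g-3<2g-2$, a smoothing exists, and $\eta$ has order $k$ on $X_t$.

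Extend a class $A=jK+cp$ so that it has degree $1$ on $E$. On $C$ there is an exact sequence
\begin{equation}\label{e:seq}
0\longrightarrow\OO_E\bigl(c(p-q)\bigr)\longrightarrow A|_C\longrightarrow A|_Y\longrightarrow0 .
\end{equation}
For $A=gp$ we have $0<c=g<N$ and $A|_Y=(g-1)q$. Hence $h^0(X_t,gp)\le1$, which completes (i).

For $A=M_j$ we have $c=(1-2j)(g-1)$, and $A|_Y$ is the class $M_j$ of $(Y,q)$. The latter has no sections when $j\not\equiv0,1$. The left term of \eqref{e:seq} has a non-zero section only if $N\mid(2j-1)(g-1)$. This happens exactly when $\eps=1$ and $2j\equiv1$.

We have thus proved (ii), and (iii) for $\eps=0$. In the remaining case $h^0(X_t,M_j)\le1$. The limiting spin structure is even on $Y$ and odd on $E$, so $h^0(X_t,M_j)=1$.
\end{proof}

\subsection{Splitting the zero}

\begin{Proposition}\label{p:split}
Suppose that there is a good curve of genus $g$ and type $\eps$. Then every stratum $\Q^k(\mu)$ of genus $g$ contains a tight differential with invariant $\eps$ whose component is neither hyperelliptic nor irregular.
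\end{Proposition}

\begin{proof}
Let $(X,p)$ be the good curve. If $n=1$ it is the required example, because $h^0(gp)=1$ excludes hyperelliptic and irregular components. Assume $n\ge2$, and write $c_i=b_{i0}$ and $\ell=\sum c_i=\deg L_0$.

Choose distinct complex numbers $x_1,\dots,x_n$, and put
\[
R(T)=\prod_i(1-x_iT)^{c_i}\in\mathbb C[[T]].
\]
If $\ell\ge0$ and some $c_i<0$, we also require the coefficient of $T^{\ell+1}$ in $R$ to be non-zero. This can be arranged, since that coefficient is a polynomial in the $x$'s containing the non-zero term $\pm\binom{c_i}{\ell+1}x_i^{\ell+1}$.

Glue $\infty\in\PP^1$ to $p\in X$, and mark the points $x_i$. The resulting curve belongs to $Z$, and
\[
\dim_0(Z\cap\Delta)=(2g-2)+(n-2)<2g-3+n .
\]
Take a smoothing and contract the rational component. We obtain a family of smooth curves $X_t$ with $X_0=X$. The plumbing equation $z=\lambda x$ of the node gives a fibre coordinate $z$ near $p$ in which
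\[
z(p_i(t))=\lambda(t)\,x_i(t),\qquad \lambda(0)=0,\quad x_i(0)=x_i,
\]
with $\lambda(t)\ne0$ for $t\neq0$.

The differential on $X_t$ is primitive. If it were a $d$-th power with $d>1$ for a sequence $t\to0$, we would obtain $(k/d)\eta=0$ on $X$.

An effective divisor of degree $r\le g$ supported on the $p_i(t)$ specializes to $rp$, so it has $h^0=1$. Taking $r=2$ shows that the component is not hyperelliptic. Taking $r=g$ shows that it is not irregular.

It remains to prove tightness. The bundle $L_j$ specializes to $M_j+\chi_jp$. If $2j\equiv1$, then $\chi_j=0$, and semicontinuity and invariance of parity give $h^0(L_j)=\eps$. For the other $j\not\equiv0,1$ we have $h^0(M_j)=h^1(M_j)=0$. Thus $h^0(L_j)=0$ when $\chi_j\le0$, and $h^1(L_j)=0$ when $\chi_j\ge0$, as required.

Now take $j=0$. There is nothing to prove if $\ell<0$. If $\ell\ge g$, then $h^1(\ell p)=0$, so $h^0(L_0)=\chi_0$. If $0\le\ell<g$ and all $c_i\ge0$, then $\delta=1$, and we have shown that $h^0(L_0)=1$.

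The last case is that $0\le\ell<g$ and some $c_i<0$. We must show that $h^0(L_0)=0$, although the limit $\ell p$ is effective. Suppose instead that
\[
\sum c_ip_i(t)\sim y_1(t)+\dots+y_\ell(t)
\]
along a sequence $t\to0$. Since $h^0(\ell p)=1$, all the $y_a(t)$ tend to $p$. Since $h^0(K-gp)=0$, there is a basis of holomorphic forms on $X_t$, depending holomorphically on $t$, with
\[
\varphi_s=\bigl(z^{s-1}+O(z^g)\bigr)\,dz,\qquad 1\le s\le g .
\]
Integrate these forms from $z=0$ within the coordinate disc. By Abel's theorem the vector
\[
\Bigl(\sum_a\int^{y_a(t)}\varphi_s-\sum_ic_i\int^{p_i(t)}\varphi_s\Bigr)_{1\le s\le g}
\]
is a period. It tends to $0$, so it vanishes for small $t$. Let $r$ be the largest of $|\lambda|$ and the $|z(y_a)|$. We obtain
\[
\sum_az(y_a)^s-\lambda^s\sum_ic_ix_i(t)^s=O(r^{g+1}),\qquad1\le s\le g .
\]
Pass to a subsequence along which $z(y_a)/r\to Y_a$ and $\lambda/r\to\Lambda$. These limits are not all zero. Dividing by $r^s$ gives
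\[
\sum_aY_a^s=\Lambda^s\sum_ic_ix_i^s,\qquad 1\le s\le\ell+1 .
\]
Comparison of logarithms turns these equations into
\[
\prod_{a=1}^{\ell}(1-Y_aT)\equiv R(\Lambda T)\pmod{T^{\ell+2}} .
\]
The left side has no term $T^{\ell+1}$, so our choice of the $x_i$ forces $\Lambda=0$. The product is then $1$, so all the $Y_a$ vanish too. This is a contradiction.
\end{proof}

\subsection{The two remaining cases in genus two}

\begin{Proposition}\label{p:g2}
If $(k,g,\eps)$ is $(2,2,0)$ or $(3,2,1)$, then every non-hyperelliptic component of $\Q^k(\mu)$ with invariant $\eps$ contains a tight differential.
\end{Proposition}

\begin{proof}
A spin structure in genus $2$ has $h^0\le1$, so only $L_0=\sum c_ip_i$ has to be considered, where again $c_i=b_{i0}$. If $\sum|c_i|\le1$, every differential is tight. Assume $\sum|c_i|\ge2$. Then $n\ge2$, because $\mu=(2k)$ gives $c_1=1$. By the classification, it suffices to find one tight differential with invariant $\eps$ in a non-hyperelliptic component.

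Split the indices into two non-empty sets $J_1,J_2$. If at least two $c_i$ are non-zero, put one such index in each set. Otherwise let $J_1$ consist of the only index with $c_i\ne0$; for this index $|m_i|>3k$. Put
\[
v_1=\mu|_{J_1}\ \text{ if }k=2,\qquad v_1=\tfrac12\mu|_{J_1}\ \text{ if }k=3,\qquad v_2=\mu|_{J_2}.
\]
If $c_i\ne0$, then $|m_i|>k$ and $|c_i|<|m_i|/k$. Together with $\sum m_i=2k$, this gives:
\begin{enumerate}
\item[(a)] $v_1$ has an entry of absolute value at least $2$;
\item[(b)] the absolute values of the entries of $v_2$ have sum at least $3$;
\item[(c)] $c|_{J_a}\in\Z v_a$ only if $c|_{J_a}=0$.
\end{enumerate}
By Lemma~\ref{l:rel}, choose elliptic curves $E_a$ with points $p_i$, $i\in J_a$, whose group of relations is $\Z v_a$. By (a) and (b), these points are distinct and differ from the origins. Glue the two origins. The resulting curve lies in $Z$, and $\dim_0(Z\cap\Delta)=|J_1|+|J_2|=n<n+1$. Take a smoothing.

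If a class $jK+\sum u_ip_i$ is trivial on $X_t$ for a sequence $t\to0$, then $u|_{J_a}\in\Z v_a$ for $a=1,2$. Since $v_2/k\notin\Z v_2$, the differential on $X_t$ is primitive. By (b), no relation $p_i+p_{i'}\sim K$ holds with $i\in J_2$, even with $i'=i$. So the component is not hyperelliptic. For $k=3$, the limit of $\Theta$ is trivial on $E_1$ and non-trivial on $E_2$, so $\eps=1$.

Equality in \eqref{e:bound} for $j=0$ is automatic unless $0\le\deg L_0\le2$. In degrees $0$ and $2$, property (c) shows that $L_0\not\sim0$ and $L_0\not\sim K$ respectively, which is what we need.

In degree $1$, at least two $c_i$ are non-zero, so $c|_{J_a}\notin\Z v_a$ for both $a$. Extend $L_0$ with degree $1$ on $E_1$ and degree $0$ on $E_2$. A section on the central fibre vanishes on $E_2$. It is then a section of a non-trivial bundle of degree $0$ on $E_1$, so it is zero. Hence $h^0(X_t,L_0)=0$.
\end{proof}

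\subsection{Proof of the main result}

\begin{proof}[Proof of part 1 of Theorem~\ref{t:main}]
If $\CC$ is not irregular, it is determined by $\mu$ and $\eps$. It therefore contains a tight differential, by Propositions~\ref{p:good}, \ref{p:split} and \ref{p:g2}. Corollary~\ref{c:bound} gives the formula. We now examine the irregular components. As before, $H$ denotes the hyperelliptic pencil when there is one.

\smallskip
\emph{The strata $\Q(3,3,3,-1)$ and $\Q(3,3,3,3)$.} Here $L_0=D$ and $\chi_0=1$. Thus $h^0(L_0)=2$, $h^0(L_1)=1$ and $h=3$. The general formula would give $1$.

\smallskip
In the other three quadratic strata $\chi_0=0$ and $\delta=1$, so we must show that $h^0(L_0)=1$. Write $p=p_1$, and $q=p_2$ when $n=2$.

\smallskip
\emph{The stratum $\Q(9,-1)$.} Here $L_0=2p$. If $h^0(2p)=2$, then $K\sim4p$. Hence $8p\sim9p-q$, which is impossible.

\smallskip
\emph{The strata $\Q(12)$ and $\Q(9,3)$.} Here $g=4$, and $A=L_0$ is $3p$ or $2p+q$. In both cases $2K\sim3A+3p$. Suppose that $h^0(A)\ge2$.

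If $X$ is hyperelliptic, the divisor $A$ contains a member of $|H|$. So $2p\sim H$ or $p+q\sim H$. The second possibility gives $6p\sim3H\sim K$, so $p$ is a Weierstrass point in either case, and $K\sim6p$. For $\Q(12)$ this contradicts primitivity. For $\Q(9,3)$ it gives $3p\sim3q$, although $p$ is a base point of $|3p|$.

If $X$ is not hyperelliptic, then $|A|$ and $|A'|=|K-A|$ are pencils of degree $3$ without base points, and $2A'\sim A+3p$. Suppose that $A\not\sim A'$. Then $h^0(2A')=3$, so each member of $|2A'|$ is a sum of two members of $|A'|$. Apply this to $F+3p$, where $F\in|A|$ is disjoint from the member of $|A'|$ through $p$. It follows that $F\in|A'|$, a contradiction. Hence $A\sim A'$, so $A\sim3p$ and $K\sim6p$. This contradicts primitivity for $\Q(12)$, and forces $p=q$ for $\Q(9,3)$.

\smallskip
\emph{The cubic strata.} Here $g=3$ and $h^0(D)>1$. Thus $D\sim K-x$ for a point $x$, and $h^0(D)=2$. From $4D\sim3K$ we get $K\sim4x$, and we have $\Theta=2K-2D\sim2x$.

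If $X$ is hyperelliptic, then $x$ is a Weierstrass point and $D\in|H|+x$, so $\ddiv\xi$ is invariant under the involution. This is a closed condition, and $\CC$ is not hyperelliptic. The general curve of $\CC$ is therefore not hyperelliptic, and its effective divisors of degree $2$ have $h^0=1$. In particular $h^0(\Theta)=1=\eps$.

For $\mu=(12)$ and $(8,4)$, the class $L_0$ is effective of degree $2$, so the general differential is tight. For $\mu=(4,4,4)$ we have $L_0=D$ and $\chi_0=1$. Thus $h(\CC)=2+1+1=4$, whereas the general formula would give $2$.
\end{proof}

\subsection{Explicit formula for the parity}

\begin{proof}[Proof of Theorem~\ref{t:parity}]
By \eqref{e:RR}, each pair $\{j,1-j\}$ of distinct residues contributes $\chi_j$ to $h(\xi)$ modulo $2$. Therefore
\begin{equation}\label{e:par}
\Phi(\xi)=\eps+\sum_{j\in J}\chi_j\bmod2,
\end{equation}
where $J$ contains one element of each pair.

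Let $k$ be odd, and take $J=\{1,\dots,(k-1)/2\}$. The numbers $\pm(2j-1)$ run once through the non-zero residues modulo $k$. Each $k\langle(2j-1)m_i/2k\rangle$ is an integer, because $m_i$ is even. Modulo $2$ we may therefore multiply the sum in \eqref{e:par} by $k$ and ignore the signs of these integers. The contribution of $p_i$ becomes
\[
\frac12\sum_{r\bmod k}k\,\Bigl|\Bigl\langle\frac{r\,(m_i/2)}k\Bigr\rangle\Bigr|
=d_i^2\sum_{u=1}^{(e_i-1)/2}u=\frac{k^2-d_i^2}8 .
\]

Let $k$ be even, and take $J=\{2t+1:0\le t<k/2\}$. Put $B_1(y)=\{y\}-\frac12$, where braces denote the fractional part. We use the identities
\[
\langle y\rangle=B_1(y+\tfrac12),\qquad \sum_{u=0}^{N-1}B_1(y+u/N)=B_1(Ny).
\]
Let $N$ be the order of $2m_i/k$ in $\mathbb Q/\Z$. The contribution of $p_i$ to \eqref{e:par} is
\[
\sum_{t=0}^{k/2-1}B_1\Bigl(\frac{\kappa_i}{2e_i}+\frac{2tm_i}k\Bigr)=\frac k{2N}\,B_1\Bigl(\frac{N\kappa_i}{2e_i}\Bigr).
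\]
If $e_i$ is odd, then $N=e_i$ and this vanishes. If $e_i$ is even, then $N=e_i/2$ and it equals $-(-1)^{(\kappa_i-1)/2}d_i/4$. The total is an integer, so its sign does not affect the parity.
\end{proof}

\appendix
\section{An application to billiards}

Let $P$ be a simply connected polygon with angles $\pi a_1/k,\dots,\pi a_n/k$, where $k$ is the least common denominator. The double of $P$ is a sphere carrying a primitive $k$-differential with orders $m_i=a_i-k$. Its canonical covering $(\tilde X,\omega)$ is the unfolding of the billiard in $P$.

The number $\kappa_i$ is the numerator of $a_i/k$ in lowest terms. Assume that these numerators are odd. For odd $r$ we have $\langle rm_i/2k\rangle=B_1(ra_i/2k)$, so part~4 of Theorem~\ref{t:main} gives the following.

\begin{Corollary}
For every polygon with these angles,
\[
h^0\bigl(\tilde X,\tfrac12\ddiv\omega\bigr)=\frac12\sum_{\substack{0<r<2k\\ r\text{ odd}}}\ \Bigl|\,\sum_{i=1}^n\Bigl\{\frac{ra_i}{2k}\Bigr\}-\frac n2\,\Bigr| .
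\]
\end{Corollary}

For a triangle each $\chi_j$ is $-1$, $0$ or $1$. The dimension is then the number of odd $r$ in $(0,2k)$ for which the least positive residues of $ra_1,ra_2,ra_3$ modulo $2k$ have sum $k$.

\medskip
\noindent\textbf{Example.} The triangle with angles $(11\pi/14,\pi/7,\pi/14)$ unfolds to a surface of genus $6$ whose Abelian differential has a single zero $\tilde p$, of order $10$. It is shown in \cite[Appendix]{La04} that $h^0(5\tilde p)$ is even. The residues of $11r,2r,r$ modulo $28$ have sum $14$ for exactly two odd values, $r=1$ and $r=3$. Hence $h^0(5\tilde p)=2$.

\end{document}
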